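# Distribution-free learning curves for Soft Margin Classifiers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Learning curves of Soft Margin Classifiers (SMCs) trained on a random linear rule are bounded for arbitrary pattern distributions, normalized feature maps, dimensions and training set sizes. The bounds depend on the task only through the entropy per label $\eta$, which equals the running average of the Bayes error up to a logarithm. With a tuned hyperparameter $C$, the generalization error is at most a universal constant times $\eta^{3/4}$, and the exponent $3/4$ cannot be improved. The hard margin machine can have an error of order one while $\eta$ is arbitrarily small. A convex classifier whose margins depend on the pattern has an error of at most $56\eta$.

## 1 Introduction

A Support Vector Machine (SVM) separates two classes by a hyperplane, in input space or in a feature space [1]. Given patterns $\mathbf x_\mu$ with labels $y_\mu=\pm1$, write $\mathbf a_\mu=y_\mu\mathbf x_\mu$ and $h_\mu=\mathbf w\cdot\mathbf a_\mu$. The Soft Margin Classifier without bias minimizes

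$$E_{C,k}=\frac12\|\mathbf w\|^2+C\sum_{\mu=1}^M(1-h_\mu)_+^k,\qquad k\in\{1,2\}. \tag{1}$$

On separable data the solution converges as $C\to\infty$ to the hard margin SVM, which we denote by $C=\infty$. The Kuhn–Tucker conditions give

$$\mathbf w=\sum_\mu\alpha_\mu\mathbf a_\mu . \tag{2}$$

For $k=2$, $\alpha_\mu=2C(1-h_\mu)_+$. For $k=1$, $\alpha_\mu=0$ if $h_\mu>1$, $\alpha_\mu=C$ if $h_\mu<1$, and $\alpha_\mu\in[0,C]$ if $h_\mu=1$.

Risau-Gusman and Gordon [2] computed the learning curves of (1) by statistical mechanics, for isotropic Gaussian patterns in the thermodynamic limit. For a realizable rule they found that the optimally tuned SMC beats the hard margin SVM and comes within $1.7\%$ of the Bayes error. They left non-Gaussian patterns and feature spaces open.

The Gaussian case is now well understood. The Bayes curve has been proved [3]. So have the curves of convex losses, and losses reaching the Bayes error have been designed [4, 5]. Kernels have been treated by modelling the features as correlated Gaussians [6], and in that model the hard margin is predicted to give the optimal decay for power law spectra [7].

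Without a Gaussian model, the available guarantees involve the margin [8, 9] or assumptions on the kernel spectrum and the noise [10]. They do not say how far the SMC can be from the Bayesian classifier. We answer this question in terms of the entropy per label $\eta$. Up to universal constants, the largest error over all tasks with a given $\eta$ is as follows.

| Classifier | Largest generalization error |
|---|---|
| Hard margin SVM | $1$ |
| SMC with given $C\ge\eta^{-1/2}$ | $\min\{1,\ (\eta/C)^{1/3}+\eta^{8/9}C^{1/9}\}$ |
| SMC with optimal $C$ | $\eta^{3/4}$ |
| Pattern dependent margins | at most $\eta$ |

For comparison, the usual margin bound, applied with the comparison vector of Lemma 1 below, gives only $\eta^{1/3}$.

Section 2 defines $\eta$ and relates it to the Bayes error. Section 3 proves the upper bound (3.1), constructs tasks that attain it (3.2), and treats pattern dependent margins (3.3). Section 4 discusses the scope of the results.

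## 2 What is a distribution-free learning curve?

The patterns are drawn independently from an arbitrary law on the unit sphere of $\mathbb R^N$, with $N\le\infty$. This may be the sphere of a feature space, so every kernel with unit diagonal is covered. The labels are

$$y=\operatorname{sign}z,\qquad z=\mathbf w_0\cdot\mathbf x,$$

where the teacher $\mathbf w_0$ has independent standard Gaussian components. The generalization error $\epsilon_g$ is the probability that $y\,\mathbf w\cdot\mathbf x\le0$ for a new pattern, averaged over teachers and training sets of size $M$.

Draw $n=M+1$ patterns. Every computation can be done in their span, which is finite dimensional. Let $Z$ be the Gaussian measure of the version space $\{\mathbf w:\mathbf w\cdot\mathbf a_\mu>0\text{ for all }\mu\}$. The entropy of the labels given the patterns, and the entropy per label, are

$$H_n=-\mathbb E\ln Z,\qquad \eta=H_n/n\in(0,\ln 2].$$

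Let $b(m)$ be the Bayes error after $m$ examples, and let $\bar b$ be the average of $b(0),\dots,b(M)$. The binary entropy $\mathcal H$ is concave and satisfies $\mathcal H(p)\ge2p\ln2$ for $p\le1/2$. As in Haussler, Kearns and Schapire [11], the chain rule for entropy then gives

$$2\ln2\;\bar b\ \le\ \eta\ \le\ \mathcal H(\bar b).$$

Thus $\eta$ and $\bar b$ agree up to a factor of order $\ln(1/\bar b)$. Also $b(M)\le\bar b$.

We use two standard facts. First, call $\mu$ a *leave-one-out error* if the classifier trained on the other $M$ patterns misclassifies it. By exchangeability, $n\epsilon_g$ is the expected number of such errors [12].

Second, the relative entropy of the posterior of $\mathbf w_0$ with respect to the prior is $\ln(1/Z)$. Among laws with given mean and covariance, the Gaussian has the smallest relative entropy. The posterior mean $\bar{\mathbf w}$ and covariance $\bar\Sigma$ therefore satisfy

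$$\tfrac12\|\bar{\mathbf w}\|^2\le D(\bar{\mathbf w},\bar\Sigma)\le\ln\frac1Z,\qquad D(\mathbf w,\Sigma)=\tfrac12\big(\|\mathbf w\|^2+\operatorname{tr}(\Sigma-I)-\ln\det\Sigma\big). \tag{3}$$

Below, $c$ and $K$ are positive absolute constants that may change from line to line, and numbered constants are fixed. Matrix norms are Frobenius norms.

## 3 Results

### 3.1 An upper bound for every distribution

**Theorem 1.** *For every law of the patterns, every $N$ and $M$, every $0<C<\infty$ and $k\in\{1,2\}$,*

$$\epsilon_g\le K\Big[(\eta/C)^{1/3}+\eta^{8/9}C^{1/9}\Big]. \tag{4}$$

*In particular, $C=\eta^{-5/4}$ gives $\epsilon_g\le K\eta^{3/4}$.*

This choice of $C$ depends only on $M$ and the law of the unlabelled patterns. If the Bayes error decays as $M^{-\beta}$ with $0<\beta<1$, the tuned SMC has error $O((M^{-\beta}\ln M)^{3/4})$.

Put $\gamma=(\eta/C)^{1/3}$, so that the bracket in (4) is $\gamma+\eta\gamma^{-1/3}$. We may assume $\gamma<1$. Train the SMC on all $n$ patterns, and define

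$$\bar h_\mu=\bar{\mathbf w}\cdot\mathbf a_\mu=\mathbb E\big[\,|z_\mu|\ \big|\ \text{patterns and labels}\big].$$

The proof has three steps. The first limits the number of errors with large coefficients $\alpha_\mu$. The second shows that errors with small coefficients span many directions. The third shows that such directions cost entropy.

**Lemma 1.** *We have $\mathbb P(\bar h_\mu\le\gamma)\le4\gamma$ and $\mathbb E\sum_\mu\alpha_\mu\bar h_\mu\le3H_n/\gamma$.*

*Proof.* If $\bar h_\mu\le\gamma$, then $|z_\mu|\le2\gamma$ has posterior probability at least $1/2$. Since $z_\mu$ is standard Gaussian, $\mathbb P(|z_\mu|\le2\gamma)\le2\gamma$. This proves the first claim.

By Jensen's inequality,

$$\mathbb E(1-\bar h_\mu/\gamma)_+^k\le\mathbb E(1-|z_\mu|/\gamma)_+\le\gamma/2 .$$

Comparing the cost of $\mathbf w$ with that of $\bar{\mathbf w}/\gamma$, and using (3), gives

$$\mathbb E\|\mathbf w\|^2\le2H_n/\gamma^2+Cn\gamma=3H_n/\gamma^2 .$$

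By (2), $\sum_\mu\alpha_\mu\bar h_\mu=\mathbf w\cdot\bar{\mathbf w}$. The second claim follows from the Cauchy–Schwarz inequality and (3). ∎

Call a sequence of patterns *$s$-separated* if each one is at distance at least $s$ from the span of the preceding ones. The next lemma is in the spirit of the span bound of Vapnik and Chapelle [8].

**Lemma 2.** *A leave-one-out error with $\alpha_\mu\le C/2$ has $\alpha_\mu\ge3/4$. If $A\le C/2$, any set $J$ of $m$ leave-one-out errors with $A/2<\alpha_\mu\le A$ contains a $1/(3\sqrt A)$-separated sequence of length at least $m/20$.*

*Proof.* Let $\mu$ be an error with $\alpha_\mu\le C/2$. Let $\mathbf w'$, with coefficients $\alpha'_\nu$, be the SMC trained without it. Put $\mathbf u=\mathbf w-\mathbf w'$ and $\Delta_\nu=\mathbf u\cdot\mathbf a_\nu$. The coefficients are nonincreasing in $h$, so (2) gives

$$\|\mathbf u\|^2+\sum_{\nu\ne\mu}|\alpha_\nu-\alpha'_\nu|\,|\Delta_\nu|=\alpha_\mu\Delta_\mu . \tag{5}$$

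The condition $\alpha_\mu\le C/2$ implies $h_\mu\ge3/4$, and $\mu$ is an error, so $\Delta_\mu\ge3/4$. Since $\|\mathbf u\|\ge\Delta_\mu$, we get $\alpha_\mu\ge3/4$.

Now let $\mu$ and $\nu$ be distinct elements of $J$. Then

$$|\alpha_\nu-\alpha'_\nu|\ge\alpha_\nu\min(1,4|\Delta_\nu|).$$

Indeed, for $k=1$ we have $h_\nu=1$, so $\Delta_\nu\ne0$ forces $\alpha'_\nu\in\{0,C\}$. For $k=2$, either $\alpha'_\nu=0$ or the difference equals $2C|\Delta_\nu|$.

Put $\mathbf u_\mu=\mathbf u/\Delta_\mu$ and $B_{\mu\nu}=\mathbf u_\mu\cdot\mathbf a_\nu$, so that $B_{\mu\mu}=1$. Dividing (5) by $\Delta_\mu$ gives

$$\frac34\|\mathbf u_\mu\|^2+\frac A2\sum_{\nu\in J\setminus\{\mu\}}\min\big(|B_{\mu\nu}|,B_{\mu\nu}^2\big)\le A .$$

Hence $|B_{\mu\nu}|\le2$ and $\sum_{\nu\in J\setminus\{\mu\}}B_{\mu\nu}^2\le4$. Let $X$ and $U$ be the matrices with columns $\mathbf a_\mu$ and $\mathbf u_\mu$, $\mu\in J$. Then

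$$B=U^TX,\qquad \operatorname{tr}B=m,\qquad \|B\|^2\le5m,\qquad \|U\|^2\le4Am/3 .$$

Take any subspace of dimension $r\le m/20$. Write $X=X_1+X_2$, where the columns of $X_1$ are the projections on that subspace. Let $\Pi$ be the orthogonal projector on the row space of $X_1$, which has rank at most $r$. Then

$$m=\operatorname{tr}(B\Pi)+\operatorname{tr}\big(U^TX_2(I-\Pi)\big)\le\sqrt{5mr}+\sqrt{4Am/3}\;\|X_2\| .$$

So $\|X_2\|^2\ge3m/(16A)$, and some pattern of $J$ is at distance at least $1/(3\sqrt A)$ from the subspace. The sequence can now be built greedily. ∎

**Lemma 3.** *Fix $s,t\in(0,1]$. Let $\mu_1,\dots,\mu_r$ be an $s$-separated sequence, chosen as any function of the patterns and their labels, with $\min(1,\bar h_{\mu_l})\le t$ for all $l$. Then*

$$\mathbb E\,r\le K(1+t/s)H_n .$$

*Proof.* We may assume $s\le t$. Gram–Schmidt orthogonalization gives $\mathbf x_{\mu_l}=\mathbf p_l+s_l\mathbf e_l$. Here the $\mathbf e_l$ are orthonormal, $s_l\ge s$, and $\mathbf p_l$ lies in the span of $\mathbf e_1,\dots,\mathbf e_{l-1}$.

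Introduce a second teacher

$$\mathbf w'=\sqrt{1-\tau^2}\,\mathbf w_0+\tau\boldsymbol\xi,$$

where $\boldsymbol\xi$ is an independent standard Gaussian vector and $\tau\in(0,1]$ will be chosen later. Its labels $y'$ also have entropy $H_n$. Let $L$ count the indices $l$ for which

$$(\mathbf p_l\cdot\mathbf w')(\mathbf x_{\mu_l}\cdot\mathbf w')\le0 . \tag{6}$$

We bound $\mathbb EL$ from both sides.

*Upper bound.* Condition on the patterns and on the labels $y$, which fixes the sequence. Put $\theta_l=\mathbf e_l\cdot\mathbf w'$. Let $q_l$ be the conditional law of $y'_{\mu_l}$ given $\theta_1,\dots,\theta_{l-1}$. Let $q_l^0$ be the law it would have if $\theta_l$ were an independent standard Gaussian.

When (6) holds, $q^0_l(y'_{\mu_l})\le1/2$. Therefore

$$\ln2\;\mathbb EL\le\sum_l\mathbb E\ln\frac1{q_l(y'_{\mu_l})}+\sum_l\mathbb E\ln\frac{q_l(y'_{\mu_l})}{q^0_l(y'_{\mu_l})} .$$

The variables $\theta_1,\dots,\theta_{l-1}$ determine the earlier labels $y'_{\mu_1},\dots,y'_{\mu_{l-1}}$. So the first sum is at most the conditional entropy of $y'$.

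By data processing and the chain rule, the second sum is at most the relative entropy of the conditional law of $\mathbf w'$ with respect to the standard Gaussian. This is at most $\ln(1/Z)$, since we conditioned on an event of probability $Z$.

Averaging over patterns and labels gives

$$\mathbb EL\le2H_n/\ln2\le3H_n . \tag{7}$$

*Lower bound for $t\ge1/64$.* Take $\tau=1$, so that $\mathbf w'$ is independent of the sequence. Event (6) has probability at least $\arcsin(s_l)/\pi\ge s/\pi$. Then (7) gives $\mathbb Er\le3\pi H_n/s$, which suffices.

*Lower bound for $t<1/64$.* Take $\tau=t$. Call $l$ good if $|z_{\mu_l}|\le4t$ and $|\mathbf e_l\cdot\mathbf w_0|\ge1/8$. Under the posterior, the first condition fails for at most $r/4$ indices on average, by Markov's inequality.

Let $Q$ count the failures of the second condition. Under the prior these failures are independent, each with probability below $0.1$. The entropy inequality gives

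$$\mathbb E_{\rm post}Q\le\ln\frac1Z+\ln\mathbb E_{\rm prior}e^Q\le\ln\frac1Z+\frac r4 .$$

The expected number of good indices is thus at least $\mathbb Er/2-H_n$.

Fix the patterns, the teacher $\mathbf w_0$ and a good index $l$. The vector $\mathbf e^\perp=\mathbf e_l-s_l\mathbf x_{\mu_l}$ is orthogonal to $\mathbf x_{\mu_l}$. Hence $\theta^\perp=\mathbf e^\perp\cdot\mathbf w'$ and $z'=\mathbf x_{\mu_l}\cdot\mathbf w'$ are independent.

We have $|\mathbf e^\perp\cdot\mathbf w_0|\ge1/8-4t\ge1/16$, so $|\theta^\perp|\ge1/17$ with probability at least $1/2$. The variable $z'$ is Gaussian, with standard deviation $t$ and mean of modulus at most $4t$. Its density on $[-t,t]$ is therefore at least $c/t$.

It follows that $z'$ lies between $0$ and $s_l\theta^\perp$ with probability at least $cs/t$. In that case (6) holds, because $\mathbf p_l\cdot\mathbf w'=(1-s_l^2)z'-s_l\theta^\perp$. Hence

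$$\mathbb EL\ge c\,\frac st\Big(\frac{\mathbb Er}2-H_n\Big),$$

and (7) completes the proof. ∎

*Proof of Theorem 1.* We count leave-one-out errors. By Lemma 1, on average at most $4n\gamma$ patterns have $\bar h_\mu\le\gamma$. By the same lemma, on average at most $6H_n/(C\gamma^2)=6n\gamma$ of the others have $\alpha_\mu>C/2$.

Sort the remaining errors into classes defined by

$$t/2<\min(1,\bar h_\mu)\le t,\qquad A/2<\alpha_\mu\le A .$$

Here $t=1,\frac12,\frac14,\dots$ with $t\ge\gamma$, and $A=\frac C2,\frac C4,\dots$ with $A\ge3/4$. Since $C\le\gamma^{-3}$, there are at most $K\ln^2(2/\gamma)$ classes.

Lemma 1 bounds the expected size of a class by $12H_n/(At\gamma)$. Lemmas 2 and 3 bound it by $K(1+t\sqrt A)H_n$. It is therefore at most

$$KH_n\Big[1+\min\Big(t\sqrt A,\ \frac1{At\gamma}\Big)\Big].$$

The two arguments of the minimum cross at the value $(t/\gamma)^{1/3}$, and the minimum decays geometrically in $A$ on both sides. Its sum over $A$ is at most $K(t/\gamma)^{1/3}$, and the sum of this over $t$ is at most $K\gamma^{-1/3}$. Since $\ln^2(2/\gamma)\le K\gamma^{-1/3}$, we obtain

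$$n\epsilon_g\le K\big(n\gamma+H_n\gamma^{-1/3}\big),$$

which is (4). ∎

### 3.2 Tasks that attain the bound

**Theorem 2.** *Let $k\in\{1,2\}$ and let $\varepsilon$ be sufficiently small.*

*(a) If $M\ge K\varepsilon^{-1}\ln(1/\varepsilon)$, there is a law with $\eta\le K\varepsilon$ such that $\epsilon_g\ge c\,\varepsilon^{3/4}$ for all $C\in(0,\infty]$.*

*(b) If $M\ge K\varepsilon^{-3}\ln(1/\varepsilon)$ and $\varepsilon^{-1/2}\le C\le\infty$, there is a law with $\eta\le K\varepsilon$ such that*

$$\epsilon_g\ge c\min\big\{1,\ (\varepsilon/C)^{1/3}+\varepsilon^{8/9}C^{1/9}\big\}.$$

*In particular, the hard margin SVM can have $\epsilon_g\ge c$.*

*(c) For every $0<\beta<1$ there is a single law, with $N=\infty$, such that $\eta=O(M^{-\beta})$ for all $M$, while $\inf_C\epsilon_g\ge M^{-3\beta/4-o(1)}$ along a sequence of values of $M$.*

The construction combines two mechanisms. When $C$ is small, a few unpredictable labels prevent the SMC from learning a weakly represented direction. This resembles the example of Long and Servedio [13] for convex losses under label noise, although our labels are noiseless. When $C$ is large, the SMC fits a predictable group of patterns one at a time and misclassifies its new members.

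**The law.** Choose parameters with

$$\varepsilon\le\delta\le c_0\sqrt\varepsilon,\qquad 4\varepsilon\le\sigma\le\varepsilon^{1/6},\qquad M\ge K_0(\varepsilon^{-1}+\sigma^{-3})\ln(1/\varepsilon),$$

where $c_0$ is small and $K_0$ is large. There are five types of patterns.

| Type | Pattern | Probability $p$ |
|---|---|---|
| 1 | $(\cos\varphi\,\mathbf e_1+\sin\varphi\,\mathbf e_2+\delta\mathbf e_3)/\sqrt{1+\delta^2}$ | $1/4$ |
| 2 | $(\mathbf e_3+\mathbf f)/\sqrt2$ | $\varepsilon$ |
| 3 | $\cos\varphi\,\mathbf e_4+\sin\varphi\,\mathbf e_5$ | the rest |
| 4 | $(\mathbf e_6+\mathbf f)/\sqrt2$ | $\varepsilon$ |
| 5 | $(\mathbf e_6-\mathbf e_4+\sigma\mathbf f)/\sqrt{2+\sigma^2}$ | $\varepsilon/\sigma$ |

Here $\mathbf e_1,\dots,\mathbf e_6$ are coordinate vectors and $\varphi$ is uniform. Each of types 2, 4 and 5 has its own set of $\lceil pM\rceil$ further coordinate vectors, from which $\mathbf f$ is drawn uniformly.

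**Its entropy.** For every $n\ge1$,

$$H_n\le K\big[\ln(1+n)+\varepsilon\min(n,M)\big]. \tag{8}$$

To see this, reveal the first six components of the teacher to accuracy $1/n$, which costs $K\ln(1+n)$. A label of type 1 or 3 then remains undetermined with probability $O(1/n)$. Each distinct pattern of type 2 or 4 contributes at most $\ln2$.

Each distinct pattern of type 5 contributes at most $K(\sigma+1/n)$ on average. The reason is that its less likely label has a Gaussian tail probability in $(|w_{0,6}-w_{0,4}|-2/n)_+/\sigma$. For each of types 2, 4 and 5, the expected number of distinct patterns is at most $p\min(n,2M)$. Adding the contributions gives (8). In particular, $\eta\le K\varepsilon$ at training set size $M$.

**Regular samples.** Consider a training set of any size between $M/2$ and $2M$. Call it, together with the teacher, *regular* if $w_{0,1},\dots,w_{0,5}\in[1,2]$, $w_{0,6}\in[3,4]$, and the following hold.

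1. Type 2 occurs at most $4\varepsilon M$ times.
2. Each of types 2 and 4 is represented by at least $c\varepsilon M$ distinct negative patterns.
3. A fraction at least $c$ of the possible patterns of type 5 are positive and absent from the training set.
4. On both circles, every arc of length $\ell\ge c_1\min(\varepsilon,\sigma^3)$ contains between $c\ell M$ and $K\ell M$ training patterns.

The constant $c_1$ is taken as small as the proof below requires, and $K_0$ is chosen last.

Fix the six teacher components in the stated ranges. The labels of distinct patterns of types 2, 4 and 5 are then independent, and take the required sign with probability at least $c$. Each such pattern is present with probability at least $c$ and absent with probability at least $c$, and these occupancies are negatively correlated.

So conditions 1–3 follow from Chebyshev's inequality, since $\varepsilon M$ is large. Condition 4 follows from Chernoff's bound on a grid of arcs. For large $K_0$, regular samples therefore have probability at least $c$.

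**Lemma 4.** *On a regular sample, the error of the SMC is at least $c\delta$ for every $C\le c_2\varepsilon\delta^{-3}$. It is at least $c\varepsilon/\sigma$ for every $C\ge K_1\varepsilon\sigma^{-9}$, including $C=\infty$.*

*Proof.* We first examine type 2. Let $\alpha$ be the sum of the coefficients of all copies of one such pattern. By (2), $\mathbf w\cdot\mathbf f=y\alpha/\sqrt2$, so $h=yw_3/\sqrt2+\alpha/2$.

Suppose $w_3\ge2$. A positive pattern then has $h>1$, hence $\alpha=0$. A negative pattern has either $\alpha\ge w_3$ or $h\le-w_3/5$. In both cases $\alpha\ge\frac25\min(w_3,Cw_3^{k-1})$. By condition 2, the contribution $F_2$ of type 2 to $w_3$ in (2) satisfies

$$F_2\le-c\,\varepsilon M\min(w_3,Cw_3^{k-1})\qquad\text{if }w_3\ge2. \tag{9}$$

The same holds for type 4 and $w_6$. If $0\le w_3<2$, each positive copy has coefficient at most $2C$, so $F_2\le K\varepsilon CM$ by condition 1.

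*Small $C$.* Suppose that the SMC misclassifies a fraction less than $\delta/100$ of the first circle. Put $r=(w_1^2+w_2^2)^{1/2}$, and define $r_0$ likewise for the teacher.

The positive arcs of student and teacher have half-lengths $\frac\pi2+\arcsin(\delta w_3/r)$ and $\frac\pi2+\arcsin(\delta w_{0,3}/r_0)$. Their centres, and also their half-lengths, differ by less than $0.04\delta$. Since $w_{0,3}/r_0\in[1/\sqrt8,\sqrt2]$, we get

$$r/4\le w_3\le2r .$$

Let $\varphi_0$ be the centre of the teacher's arc, and put $\chi=|\cos(\varphi-\varphi_0)|$. For every pattern of type 1, both $h/r$ and $y(w_1x_1+w_2x_2)/r$ are within $6\delta$ of $\chi$.

Let $T$ be the sum of the coefficients of type 1, and put $\ell=\min(1,1/r)$. A coefficient of type 1 vanishes unless $\chi\le1/r+6\delta$, and it is at most $2C(1+6r\delta)^{k-1}$. Condition 4 and equation (2) therefore give

$$T\le KCM(\ell+\delta)(1+r\delta)^{k-1},\qquad r\ge\sum_{\text{type 1}}\alpha_\mu\chi_\mu-6\delta T,\qquad w_3\le\delta T+F_2 . \tag{10}$$

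Suppose first that $\delta\le c_3\ell$, with $c_3$ small. At least $c\ell M$ patterns of type 1 have $\chi\in[\ell/8,\ell/4]$. They have $h\le1/2$, hence $\alpha\ge C$, so the sum in (10) is at least $cCM\ell^2$.

Moreover $F_2\le K\varepsilon CM\ell^2$, because $F_2>0$ requires $w_3<2$ and hence $\ell\ge1/8$. Using $r\le4w_3$ in (10), we find

$$cCM\ell^2\le10\,\delta T+K\varepsilon CM\ell^2\le K(c_3+\varepsilon)CM\ell^2 .$$

This is impossible for small $c_3$ and $\varepsilon$.

Hence $\delta>c_3\ell$. For small $\varepsilon$ this implies $r>c_3/\delta$ and $w_3\ge2$. Now (9) and (10) give

$$\varepsilon\min(r,Cr^{k-1})\le KC\delta^2(r\delta)^{k-1}.$$

If the minimum is $Cr^{k-1}$, then $\varepsilon\le K\delta^2$, which is false for small $c_0$. Otherwise $\varepsilon r\le KC\delta^3r$, which is false for $C\le c_2\varepsilon\delta^{-3}$ with $c_2$ small. This proves the first claim.

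*Large $C$.* Let $C$ be finite, and suppose that $w_6-w_4\ge-1$. A positive pattern of type 5 with total coefficient $\alpha$ has $h\ge-1+\alpha\sigma^2/3$. Since $\alpha>0$ requires $h\le1$, we get $\alpha\le6/\sigma^2$. The contribution $F_5$ of type 5 to $w_6$ thus satisfies

$$F_5\le12\,\varepsilon M\sigma^{-3}.$$

If $w_6\ge2$, the analogue of (9) gives $c\varepsilon M\min(w_6,C)\le F_5$. We have $C\ge K_1\sigma^{-3}$, because $\sigma^6\le\varepsilon$. For large $K_1$ it follows that $w_6\le K\sigma^{-3}$. In all cases, then, $w_4\le R$, where $R=K_2\sigma^{-3}$ and $K_2\ge1$.

Type 5 contributes $-F_5$ to $w_4$. Put $r=(w_4^2+w_5^2)^{1/2}$, and take the scalar product of (2) with $w_{0,4}\mathbf e_4+w_{0,5}\mathbf e_5$. This gives

$$\sum_{\text{type 3}}\alpha_\mu|z_\mu|\le3r+24\,\varepsilon MR . \tag{11}$$

If $r\le10R$, then $|\mathbf w\cdot\mathbf x|\le1/2$ on an arc of the second circle of length at least $1/(10R)$. This arc contains one of length $c/R$ on which $|z|\ge c/R$. There $\alpha\ge C$, so the left side of (11) is at least $cCM/R^2$. Since $\varepsilon M\ge1$, we get $C\le K\varepsilon R^3$. This is false for large $K_1$.

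If $r>10R$, then $w_4<r/10$. The student and the teacher then make an angle of at least $1/3$ in this plane. The misclassified arcs contribute at least $cCM$ to the left side of (11). Comparison with $\mathbf w=0$ in (1) gives $r\le2\sqrt{CM}$. So $cCM\le6\sqrt{CM}+24\varepsilon MR$, which is again false for large $K_1$.

Thus $w_6-w_4<-1$, and in the limit $C\to\infty$ we still have $w_6-w_4\le-1$. Every pattern of type 5 that is absent from the training set is therefore classified as negative. Condition 3 gives the second claim. ∎

*Proof of Theorem 2.* For (a), take $\sigma=\varepsilon^{1/4}$ and $\delta=(c_2/K_1)^{1/3}\varepsilon^{3/4}$. The two ranges of $C$ in Lemma 4 then cover $(0,\infty]$, and both errors are of order $\varepsilon^{3/4}$.

For (b) with $C\le\varepsilon^{-5/4}$, the first term dominates. Take $\delta=c(\varepsilon/C)^{1/3}$ and $\sigma=\varepsilon^{1/4}$. For $C>\varepsilon^{-5/4}$, the second term dominates. Take $\delta=\varepsilon$ and $\sigma=\max\{4\varepsilon,(K_1\varepsilon/C)^{1/9}\}$.

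For (c), put $M_j=2^{j^2}$ and $\varepsilon_j=M_j^{-\beta}$, for $j$ large enough. Place the corresponding laws of part (a) in orthogonal subspaces, and mix them with weights $\pi_j\propto2^{-j}$. By (8) and concavity,

$$H_n\le K\sum_j\big[\ln(1+\pi_jn)+\varepsilon_j\min(n,M_j)\big]=O(n^{1-\beta}).$$

The cost (1) is a sum over the subspaces, so the SMC learns each one separately. For $M=\lfloor M_j/\pi_j\rfloor$, subspace $j$ receives between $M_j/2$ and $2M_j$ patterns with probability at least $1/2$. Lemma 4 then gives $\epsilon_g\ge c\pi_j\varepsilon_j^{3/4}=M^{-3\beta/4-o(1)}$ for every $C$. ∎

Lemma 4 holds for all $C$ on the same samples. The lower bounds (a) and (c) therefore persist if $C$ is chosen after seeing the data, for instance by cross-validation.

### 3.3 Margins that depend on the pattern

The SMC asks for the same margin from every pattern. Consider instead the problem

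$$\text{minimize }D(\mathbf w,\Sigma)\quad\text{subject to}\quad\mathbf w\cdot\mathbf a_\mu\ge\kappa_\mu:=\sqrt{\mathbf x_\mu^T\Sigma\,\mathbf x_\mu}\quad\text{for all }\mu, \tag{12}$$

with $D$ as in (3), and classify with $\mathbf w$. The problem is convex in $(\mathbf w,\Sigma^{1/2})$ and has no hyperparameter. It is the Gaussian Margin Machine of Crammer, Mohri and Pereira [14], with the margin fixed at one standard deviation. They proved a PAC-Bayes bound for it. We prove the following guarantee for its mean vector.

**Theorem 3.** *For every law of the patterns, the solution of (12) satisfies*

$$\epsilon_g\le28\min\Big\{2\eta,\ \frac N{M+1}\Big\}.$$

The proof is a stability estimate, akin to the one behind the inscribed ellipsoid method [15].

*Proof.* Solve (12) for all $n$ patterns. The data are separable, so the constraints are strictly feasible. The Kuhn–Tucker conditions read

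$$\mathbf w=\sum_\mu\alpha_\mu\mathbf a_\mu,\qquad\Sigma^{-1}=I+\sum_\mu\frac{\alpha_\mu}{\kappa_\mu}\mathbf a_\mu\mathbf a_\mu^T,$$

with $\alpha_\mu\ge0$, and $\alpha_\mu=0$ for inactive constraints. They show that the solution does not depend on which subspace containing the patterns is used.

Put $\lambda_\mu=\alpha_\mu\kappa_\mu$, and define the unit vectors $\mathbf b_\mu=\Sigma^{1/2}\mathbf a_\mu/\kappa_\mu$. Then

$$\Sigma^{1/2}\mathbf w=\sum_\mu\lambda_\mu\mathbf b_\mu,\qquad I=\Sigma+\sum_\mu\lambda_\mu\mathbf b_\mu\mathbf b_\mu^T,\qquad\sum_\mu\lambda_\mu=\|\mathbf w\|^2\le N . \tag{13}$$

Under the posterior, $\mathbf w_0\cdot\mathbf a_\mu$ is nonnegative and has a log-concave density. The standard deviation of such a variable is at most its mean [16]. So $(\bar{\mathbf w},\bar\Sigma)$ is feasible, and (3) gives $\|\mathbf w\|^2\le2\ln(1/Z)$. It now suffices to show that each leave-one-out error has $\lambda_\mu\ge1/28$.

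Write the solution without pattern $\mu$ as $\mathbf w+\Sigma^{1/2}\mathbf d$ and $\Sigma^{1/2}(I+S)^2\Sigma^{1/2}$, with $I+S$ symmetric and positive definite. Put

$$g_\nu=\mathbf b_\nu\cdot\mathbf d-\mathbf b_\nu^TS\,\mathbf b_\nu .$$

If $\nu\ne\mu$ and $\lambda_\nu>0$, constraint $\nu$ gives $1+\mathbf b_\nu\cdot\mathbf d\ge\|(I+S)\mathbf b_\nu\|$. Hence $g_\nu\ge0$.

Removing a constraint cannot increase the minimum. Expanding $D$, using (13) and dropping the nonnegative term $\frac12\operatorname{tr}\Sigma S^2$, we get

$$\sum_\nu\lambda_\nu g_\nu+\tfrac12\mathbf d^T\Sigma\,\mathbf d+\operatorname{tr}S-\ln\det(I+S)\le0 .$$

The left side is convex in $(\mathbf d,S)$ and vanishes at zero. The inequality and the signs of the $g_\nu$ therefore persist when $(\mathbf d,S)$ is shrunk towards zero.

If $\mu$ is an error, then $\mathbf b_\mu\cdot\mathbf d\le-1$. So we may shrink until $\|\mathbf d\|+\|S\|=1$, and then $|g_\nu|\le1$ for all $\nu$. Since $x-\ln(1+x)\ge x^2/4$ on $(-1,1]$,

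$$G:=\sum_{\nu\ne\mu}\lambda_\nu g_\nu+\tfrac12\mathbf d^T\Sigma\,\mathbf d+\tfrac14\|S\|^2\le\lambda_\mu .$$

By (13), $\sum_\nu\lambda_\nu(\mathbf b_\nu^TS\,\mathbf b_\nu)^2\le\|S\|^2$, and so

$$\|\mathbf d\|^2=\mathbf d^T\Sigma\,\mathbf d+\sum_\nu\lambda_\nu(\mathbf b_\nu\cdot\mathbf d)^2\le\mathbf d^T\Sigma\,\mathbf d+2\sum_{\nu\ne\mu}\lambda_\nu g_\nu+2\lambda_\mu+2\|S\|^2 .$$

Therefore $\frac12\le\|\mathbf d\|^2+\|S\|^2\le12G+2\lambda_\mu\le14\lambda_\mu$. ∎

The Gibbs classifier [11] and the Bayes point [17] were already known to be within a constant factor of the Bayes error. Both require sampling or integrating over the version space. Theorem 3 reaches the order of $\eta$ with one deterministic convex program.

## 4 Conclusions

For Gaussian patterns, reference [2] found that a tuned soft margin improves moderately on the hard margin and nearly matches Bayesian learning. Over all pattern distributions and feature maps, the three classifiers are much further apart. The tuned SMC always has error $O(\eta^{3/4})$, and this order is attained. The hard margin SVM has no guarantee in terms of $\eta$ alone, even on noiseless data. Pattern dependent margins restore the exponent one without giving up convexity.

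The constants are not optimized, so these bounds do not replace the exact Gaussian curves where those apply. The benchmark $\eta$ reflects the running average of the Bayes error rather than its last value. The lower bounds use dimensions that grow with $M$, as is possible in feature spaces.

We have treated realizable rules with a Gaussian teacher and no bias. It remains open which exponents hold for unrealizable rules, and which is the best exponent attainable by a convex penalty that treats all patterns alike.
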